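\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\conv}{\operatorname{conv}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Mismatch Shaping of Arbitrary Order in Multibit Converters:\\ Stability, Accuracy, and Fundamental Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multibit digital-to-analog converter represents an input code $k$ by activating $k$ out of $M$ nominally equal elements, each of which has an unknown gain error. Mismatch shaping chooses the active elements so that the resulting noise falls outside the signal band. High-order shapers have been designed since the 1990s, but without a guarantee of stability for all inputs. This paper provides such a guarantee and determines the limits of the technique. We prove that the standard sorting encoder is stable on all code sequences with $a\le k\le M-a$ whenever its loop filter has $\ell_1$-norm at most $2/(2-a/M)$. Hence, every shaping order is achievable as soon as the two extreme codes are avoided. For oversampling ratio $\lambda$ and $a\le M/4$, the smallest worst-case in-band noise power among all causal encoders is $\lambda^{-2}\exp(-\Theta(a\lambda/M))$, up to universal constants. For converters with arbitrary element weights, we show that the highest achievable order is always zero, one, or infinite, and we give an exact criterion for each case. The achievability results extend to segmented converters and, with a reduced code range, to intersymbol interference.
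\end{abstract}

\section{Introduction}

The linearity of an oversampled data converter is often set by how well its analog components match. A multibit digital-to-analog converter (DAC) adds the outputs of many current sources or capacitors, and each of them deviates from its nominal value. If the same elements are always used for the same code, these deviations distort the signal in a way that the surrounding delta-sigma modulator does not remove \cite{Pavan}.

The established remedy is dynamic element matching, which exploits that most codes can be represented in many ways \cite{Galton10}. Rotating through the elements gives the mismatch noise a first-order spectral null \cite{Baird}. The sorting (or vector-feedback) encoder of Schreier and Zhang \cite{Schreier} and the tree-structured encoder of Galton \cite{Galton97} allow general loop filters and thus aim at higher orders. None of these methods needs to know the element errors.

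The difficulty with higher orders is stability. The encoder is a nonlinear feedback loop with very little freedom, and the shaping is lost if its states grow. Existing theory characterizes the switching sequences that shape the mismatch \cite{Welz02} and bounds the in-band noise of a first-order encoder \cite{Welz04}. The high-order designs in \cite{Sun,OBrien11,Sanyal} rely on simulation, while \cite{Henderson} lets an element be used several times per sample. To our knowledge, it has remained open whether an encoder that uses each element at most once per sample can be stable at an arbitrary order for all inputs, and what accuracy such encoders can reach.

The corresponding question for scalar one-bit modulators was answered by Daubechies and DeVore \cite{DD}. G\"unt\"urk obtained exponential accuracy by combining an $\ell_1$ stability condition with sparse filters \cite{Gunturk}; see \cite{DGK} for optimized filters and \cite{KW} for a converse. These results cannot be applied element by element, because the code dictates how many elements are active. The scalar stability proof also fails: if two elements have the largest state and only one can be selected, the maximum norm increases. Results on error diffusion over polytopes do allow such constraints, but they bound only the first running sum of the error \cite{Tijdeman,Adler,Bernstein}.

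This paper resolves the stability question and characterizes the achievable accuracy. Section~\ref{sec:model} defines the model. Section~\ref{sec:stability} identifies a norm that the sorting step does contract, which gives a stability criterion and encoders of every order. Section~\ref{sec:accuracy} derives upper and lower bounds on the in-band noise whose exponents agree up to a universal factor. Section~\ref{sec:general} classifies converters with arbitrary weights. Section~\ref{sec:refine} treats dynamic errors and lists what remains open, and Section~\ref{sec:conclusion} concludes.

\textbf{Notation:} Vectors are set in boldface and $\vect{1}$ is the all-one vector. For an index set $J$ we write $\vect{v}(J)=\sum_{i\in J}v_i$. All sequences vanish for $n<0$. We let $\Delta x[n]=x[n]-x[n-1]$ and $\hat{x}_N(z)=\sum_{n=0}^{N-1}x[n]z^n$. The imaginary unit is $\jmath$ and logarithms are natural.

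\section{Converter and Noise Model}
\label{sec:model}

\subsection{Element Mismatch}

The converter has $M\ge2$ elements with unknown gains $1+\delta_i$. At time $n\ge0$ it receives a code $k[n]\in\{0,\dots,M\}$. The \emph{encoder} then selects $\vect{s}[n]\in\{0,1\}^M$ with exactly $k[n]$ ones. Encoders are causal: $\vect{s}[n]$ is a function of $k[0],\dots,k[n]$. The output is
\begin{equation}\label{eq:output}
\sum_{i=1}^M(1+\delta_i)s_i[n]=(1+\bar\delta)k[n]+\boldsymbol{\delta}^T\vect{e}[n],
\qquad \vect{e}[n]=\vect{s}[n]-\frac{k[n]}{M}\vect{1},
\end{equation}
where $\bar\delta$ is the average of the $\delta_i$. The first term is the desired signal with a common gain error. The second term is the mismatch noise. Since $\boldsymbol{\delta}$ is unknown, every entry of the \emph{selection error} $\vect{e}$ must be small in the signal band.

For an integer $0\le a\le M/2$, let $\mathcal{A}_a$ be the set of all code sequences with $a\le k[n]\le M-a$. We call $\alpha=a/M$ the \emph{headroom}. The sequences in $\mathcal{A}_a$ need not be smooth or random.

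\subsection{Shaping Order and In-Band Power}

\begin{definition}
An encoder has \emph{order $r$ with bound $U$} on a set of code sequences if, for each of them, $\vect{e}=\Delta^r\vect{u}$ with $\|\vect{u}[n]\|_\infty\le U$ for all $n$.
\end{definition}

For an oversampling ratio $\lambda\ge1$, the in-band power of the selection error is
\begin{equation}\label{eq:power}
P_\lambda=\limsup_{N\to\infty}\frac{1}{MN}\int_{-\pi/\lambda}^{\pi/\lambda}\big\|\hat{\vect{e}}_N(e^{\jmath\omega})\big\|_2^2\,\frac{d\omega}{2\pi}.
\end{equation}
If $|\delta_i-\bar\delta|\le\varepsilon$ for all $i$, the in-band power of the mismatch noise is at most $M^2\varepsilon^2P_\lambda$ by the Cauchy--Schwarz inequality. If the $\delta_i$ are independent with mean zero and variance $\varepsilon^2$, the mean in-band power is $M\varepsilon^2P_\lambda$. The best guarantee that any encoder can offer is therefore
\begin{equation}
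P^\star(M,a,\lambda)=\inf_{\text{encoders}}\ \sup_{k\in\mathcal{A}_a}P_\lambda .
\end{equation}

For an encoder of order $r$ with bound $U$, the polynomials $\hat{\vect{e}}_N(z)$ and $(1-z)^r\hat{\vect{u}}_N(z)$ differ in at most $r$ coefficients, which are bounded uniformly in $N$. Parseval's identity then gives
\begin{equation}\label{eq:order-power}
P_\lambda\le U^2(\pi/\lambda)^{2r}.
\end{equation}

\section{Stability of the Sorting Encoder}
\label{sec:stability}

The sorting encoder \cite{Schreier} is specified by a polynomial $H(z)=\sum_{j\ge1}h_jz^j$ with real coefficients. At time $n$ it computes
\begin{equation}\label{eq:loop}
\vect{w}[n]=\sum_{j\ge1}h_j\vect{v}[n-j],\qquad \vect{v}[n]=\vect{w}[n]-\vect{e}[n],
\end{equation}
where $\vect{s}[n]$ activates the $k[n]$ elements with the largest entries of $\vect{w}[n]$. Ties are broken arbitrarily. Thus $-\vect{e}$ is the state $\vect{v}$ filtered by $1-H$. If $1-H$ has an $r$-fold zero at $z=1$ and $\vect{v}$ stays bounded, the encoder has order $r$.

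\subsection{A Stability Criterion}

All vectors in \eqref{eq:loop} lie in $\mathcal{V}_0=\{\vect{v}\in\mathbb{R}^M:\vect{1}^T\vect{v}=0\}$. On this space we use the largest difference between the average over a group of elements and the average over the rest:
\begin{equation}\label{eq:norm}
\|\vect{v}\|_*=\max_{0<|J|<M}\left(\frac{\vect{v}(J)}{|J|}-\frac{\vect{v}(J^c)}{M-|J|}\right)
=\max_{0<|J|<M}\frac{M\,\vect{v}(J)}{|J|(M-|J|)}.
\end{equation}
Exchanging $J$ and $J^c$ shows that $\|-\vect{v}\|_*=\|\vect{v}\|_*$. Taking singletons then shows that $\|\vect{v}\|_\infty\le\|\vect{v}\|_*$, so \eqref{eq:norm} is a norm. Its unit ball is a scaled permutohedron. The following inequality is the basis of our stability results.

\begin{lemma}\label{lem:step}
Let $\vect{w}\in\mathcal{V}_0$, let $\vect{s}$ indicate its $k$ largest entries, and let $x=k/M$. Then
\begin{equation}
\|\vect{w}-\vect{s}+x\vect{1}\|_*\le\max\{\|\vect{w}\|_*,2\}-\min\{x,1-x\}.
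\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{pf:step}.
\end{IEEEproof}

In words, each sorting step reduces a large state by at least the instantaneous headroom
\[
\alpha[n]=\min\{k[n],M-k[n]\}/M .
\]
The loop is stable if the filter does not expand the state by more than this.

\begin{theorem}\label{th:stability}
The sorting encoder has the following properties for every $M\ge2$.
\begin{enumerate}
\item[(a)] If $\|h\|_1\le 2/(2-\alpha)$, then $\|\vect{v}[n]\|_*\le2-\alpha$ for all $n$ and all $k\in\mathcal{A}_a$.
\item[(b)] Let $\bar\alpha>0$ and $b\ge0$, and suppose that $\sum_{n\in I}\alpha[n]\ge\bar\alpha|I|-b$ on every finite interval $I$ of nonnegative times. If $|h_1|\ge1$ and $\|h\|_1\le1+\bar\alpha/(2+b)$, then $\|\vect{v}[n]\|_*\le2+b$ for all $n$.
\item[(c)] If $a\ge1$ and $H(z)=\gamma z$ with $\gamma>1/(1-\alpha)$, then the state is unbounded for the constant input $k[n]=a$.
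\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:stability}.
\end{IEEEproof}

The criterion in (a) depends on the number of elements only through the headroom. Part (b) allows the signal to reach full scale, provided that there is headroom on average. By (a) and (c), the largest margin $\|h\|_1-1$ that guarantees stability lies between $\alpha/(2-\alpha)$ and $\alpha/(1-\alpha)$. These values differ by a factor that tends to two as $\alpha\to0$.

\subsection{Encoders of Every Order}

We now need filters of high order with $\ell_1$-norm close to one. These were constructed by G\"unt\"urk \cite{Gunturk}. For positive integers $r$ and $\sigma$, let
\begin{equation}\label{eq:filter}
H_{r,\sigma}(z)=\sum_{j=0}^{r-1}\bigg(\prod_{i\ne j}\frac{d_i}{d_i-d_j}\bigg)z^{d_j},\qquad d_j=1+\sigma j^2,
\end{equation}
where the product is over $0\le i\le r-1$. Lemma~\ref{lem:filter} in Appendix~\ref{app:lemmas} shows that $1-H_{r,\sigma}$ has an $r$-fold zero at $z=1$ and that $\|h\|_1\le\gamma_\sigma:=\cosh(\pi/\sqrt\sigma)$ for every $r$.

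\begin{corollary}\label{cor:orders}
Let $a\ge1$ and $\sigma=\lceil\pi^2/\alpha\rceil$. For every $r\ge1$, the sorting encoder with filter $H_{r,\sigma}$ has order $r$ on $\mathcal{A}_a$, with bound
\begin{equation}\label{eq:U}
U=2\left(\frac{11}{\alpha}\right)^{r-1}\frac{(r-1)!}{r}.
\end{equation}
With a suitable $\sigma=\sigma(M,L)$, the same encoder has order $r$ on all sequences in which the codes $0$ and $M$ never fill $L$ consecutive samples.
\end{corollary}
\begin{IEEEproof}
Comparing power series gives $\cosh x\le(1-x^2/2)^{-1}$ for $x^2<2$, so $\gamma_\sigma\le2/(2-\alpha)$. Moreover, $\sigma\le11/\alpha$. The first claim follows from Theorem~\ref{th:stability}(a) and Lemma~\ref{lem:accuracy} with $B=2-\alpha$, since $B\gamma_\sigma\le2$. For the second claim, $\sum_{n\in I}\alpha[n]\ge\lfloor|I|/L\rfloor/M$. Theorem~\ref{th:stability}(b) thus applies with $\bar\alpha=1/(LM)$ and $b=1/M$ once $\gamma_\sigma$ is close enough to one.
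\end{IEEEproof}

Hence, giving up only the codes $0$ and $M$ suffices for stable shaping of every order. The filter has $r$ nonzero taps, and the selection rule is the conventional one.

\subsection{Design Example}

The second-order filter is $H_{2,\sigma}(z)=(1+1/\sigma)z-z^{\sigma+1}/\sigma$, with $\|h\|_1=1+2/\sigma$. Theorem~\ref{th:stability}(a) guarantees stability when $\sigma\ge4/\alpha-2$. For $16$ elements and codes between $4$ and $12$, we can take $\sigma=14$. For third order, $\|h\|_1=1+2(1+4\sigma)/(3\sigma^2)$, and $\sigma=19$ suffices for the same converter. Its taps are at delays $1$, $20$, and $77$. In both designs, every state stays within $\pm1.75$ for every admissible input.

\section{Limits on the In-Band Accuracy}
\label{sec:accuracy}

A higher order gives a faster decay in \eqref{eq:order-power} but a larger constant in \eqref{eq:U}. This section optimizes the order and then shows that no causal encoder has a substantially better error exponent.

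\subsection{Upper Bound on the Noise Power}

\begin{theorem}\label{th:upper}
For all $M\ge2$, $0\le a\le M/2$, and $\lambda\ge1$,
\begin{equation}
P^\star(M,a,\lambda)\le\frac{540}{\lambda^2}\,e^{-\alpha\lambda/18}.
\end{equation}
This guarantee is met by a sorting encoder.
\end{theorem}
\begin{IEEEproof}
For $a=0$, take $H(z)=z$. Theorem~\ref{th:stability}(a) gives order one with $U=2$, so $P_\lambda\le4\pi^2/\lambda^2$. For $a\ge1$, use Corollary~\ref{cor:orders} with $r=\lceil\lambda/(\pi\sigma)\rceil$. Lemma~\ref{lem:accuracy} with $B\gamma_\sigma\le2$ gives $P_\lambda\le\pi^2e^4\lambda^{-2}e^{-2\lambda/(\pi\sigma)}$. Finally, $\pi^2e^4<540$ and $2/(\pi\sigma)\ge\alpha/18$.
\end{IEEEproof}

The element tolerance $\varepsilon$ can therefore be relaxed exponentially in $\alpha\lambda$ without raising the in-band mismatch noise.

\subsection{Lower Bound on the Noise Power}

The next result covers every causal encoder, whatever its memory and complexity.

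\begin{theorem}\label{th:lower}
For all $M\ge4$, $0\le a\le M/4$, and $\lambda\ge4$,
\begin{equation}
P^\star(M,a,\lambda)\ge\frac{1}{\lambda^2}\,e^{-100(1+\alpha\lambda)}.
\end{equation}
The bound also holds for randomized encoders if the integrand in \eqref{eq:power} is averaged over their internal randomness.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:lower}.
\end{IEEEproof}

The proof uses an input that rests at the code $a$ and occasionally jumps by half of the full scale. A jump changes the error of every element by about one half. Only $a$ elements per sample are active afterwards, so the repair takes about $M/a$ samples. An error with such a slow response cannot be much smaller than $e^{-C\alpha\lambda}$ in the signal band, for a constant $C$.

Theorems~\ref{th:upper} and~\ref{th:lower} show that the product $\alpha\lambda$ governs the accuracy. When $\lambda\le M/a$, including the case of no headroom, first-order shaping is already optimal up to a universal factor. Beyond this point the noise falls exponentially in $\alpha\lambda$, and no faster. The two theorems also determine how large the states must be.

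\begin{corollary}\label{cor:state}
Let $1\le a\le M/4$, and let $U_r^\star$ be the infimum of the bounds of all encoders of order $r$ on $\mathcal{A}_a$. There is a universal constant $C$ such that
\begin{equation}
C^{-r}(r/\alpha)^{r-1}\le U_r^\star\le C^{r}(r/\alpha)^{r-1}\qquad\text{for all } r\ge1 .
\end{equation}
\end{corollary}
\begin{IEEEproof}
The upper bound follows from \eqref{eq:U}. For the lower bound, combine \eqref{eq:order-power} and Theorem~\ref{th:lower} at $\lambda=r/\alpha$. This gives $U_r^\star\ge\pi^{-r}e^{-100r}(r/\alpha)^{r-1}$.
\end{IEEEproof}

\section{Extensions to General Architectures}
\label{sec:general}

Suppose that the elements have arbitrary nominal weights, and that each code $k$ in a finite set $\mathcal{K}$ has a nonempty finite set $\mathcal{S}_k\subset\mathbb{R}^M$ of admissible selection vectors. Fix vectors $\vect{p},\vect{q}\in\mathbb{R}^M$ and define $\vect{e}[n]=\vect{s}[n]-\vect{p}-\vect{q}k[n]$. As in \cite{Galton10}, mismatch then produces an offset $\boldsymbol{\delta}^T\vect{p}$, a gain error $\boldsymbol{\delta}^T\vect{q}$, and the noise $\boldsymbol{\delta}^T\vect{e}[n]$. The encoder thus picks $\vect{e}[n]$ from the finite set
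\[
\mathcal{E}_k=\mathcal{S}_k-\vect{p}-\vect{q}k,\qquad k=k[n].
\]
Order and in-band power are defined as before.

\subsection{The Achievable Orders}

\begin{theorem}\label{th:general}
Consider deterministic causal encoders on the set of all sequences over $\mathcal{K}$. Order one is achievable if and only if $\vect{0}\in\conv\mathcal{E}_k$ for every $k$. Moreover, the following statements are equivalent.
\begin{enumerate}
\item[(a)] Order two is achievable.
\item[(b)] Every order is achievable, and there are $C,c>0$ such that, for each $\lambda\ge1$, some encoder guarantees $P_\lambda\le C\lambda^{-2}e^{-c\lambda}$.
\item[(c)] There is a linear subspace $\mathcal{V}\subset\mathbb{R}^M$ such that, for every $k$, the set $\conv(\mathcal{E}_k\cap\mathcal{V})$ contains a neighborhood of $\vect{0}$ in $\mathcal{V}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:general}.
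\end{IEEEproof}

The first-order criterion is classical in substance \cite{Tijdeman,Adler,Bernstein}. The new conclusion is that no architecture stops at a finite order above one. All three remaining cases occur:
\begin{itemize}
\item A binary-weighted converter with at least two bits does not reach order one, because its bits are not affine functions of the code.
\item The converter of Section~\ref{sec:model} reaches exactly order one on $\mathcal{A}_0$. Indeed, $\mathcal{E}_0=\{\vect{0}\}$ forces $\mathcal{V}=\{\vect{0}\}$, while $\vect{0}\notin\mathcal{E}_1$.
\item The same converter reaches every order on $\mathcal{A}_1$.
\end{itemize}

\subsection{Segmented Converters}

A converter with many levels can use fewer elements if it is divided into groups of different weights \cite{Adams,Chan}. The next result shows that logarithmically many elements suffice at every order.

\begin{corollary}\label{cor:segmented}
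Take $M_0\ge6$ elements of weight $2^D$ and six elements of weight $2^j$ for each $j=0,\dots,D-1$. Let $K$ be the total weight, and allow all integer codes with $6\cdot2^D\le k\le K-6\cdot2^D$. There are $\vect{p},\vect{q}$ for which every order is achievable and, for each $\lambda\ge1$, some encoder guarantees
\[
P_\lambda\le2160\,\lambda^{-2}e^{-\lambda/(18M_0)} .
\]
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{pf:segmented}.
\end{IEEEproof}

The unused part of the range is at most a fraction $6/M_0$ at each end. Each additional bit of resolution costs six elements and leaves the bound unchanged.

\section{Refinements of the Model and Remaining Questions}
\label{sec:refine}

\subsection{Timing and Pulse-Shape Mismatch}

Suppose that element $i$ emits an unknown pulse $\varphi_i(t)$ when selected, and let $\bar\varphi$ be the average pulse. The output is
\begin{equation}\label{eq:pulses}
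\sum_nk[n]\bar\varphi(t-n)+\sum_{i=1}^M\sum_ne_i[n]\,(\varphi_i-\bar\varphi)(t-n).
\end{equation}
If the Fourier transforms of all $\varphi_i-\bar\varphi$ are bounded by $\varepsilon$ in the signal band, the second term again has in-band power at most $M^2\varepsilon^2P_\lambda$. The same encoders therefore shape timing skew and differences in linear settling.

\subsection{Intersymbol Interference}

The waveform of element $i$ during sample $n$ may also depend nonlinearly on $s_i[n-L],\dots,s_i[n]$; for example, when its rise and fall times differ. Existing selection rules address this by controlling the transitions \cite{Sanyal,OBrien18}. We instead isolate the pulses, as in return-to-zero signaling. If each element rests for $L$ samples after every use, at most one of these $L+1$ bits is nonzero. Any function of the bits is then affine, and \eqref{eq:pulses} holds up to an input-independent term. Such rests are possible only if $\sum_{l=0}^Lk[n-l]\le M$. One spare element is enough to obtain every order.

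\begin{theorem}\label{th:rest}
Let $L\ge1$, and consider the code sequences with $k[n]\ge1$ and $\sum_{l=0}^Lk[n-l]\le M-1$ for all $n\ge0$. Every order is achievable on this set by an encoder that rests each element for $L$ samples after each use. For each $\lambda\ge1$, some such encoder guarantees $P_\lambda\le C\lambda^{-2}e^{-c\lambda}$, where $C,c>0$ depend only on $M$ and $L$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{pf:rest}.
\end{IEEEproof}

\subsection{Scope of the Results}

The constants in Theorems~\ref{th:upper} and~\ref{th:lower} are far apart, and we do not determine the exact exponent. The lower bound assumes causality and $a\le M/4$. Theorem~\ref{th:stability} says nothing about the conventional choice $1-H=(1-z)^r$ for $r\ge2$, whose $\ell_1$-norm is too large. Theorem~\ref{th:rest} reduces the usable range by roughly a factor $L+1$. Finally, the recursions are analyzed in exact arithmetic, and the element errors are assumed constant over time.

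\section{Conclusion}
\label{sec:conclusion}

Mismatch shaping can be made stable at every order, for every number of elements, and for every input that avoids the two extreme codes. The conventional sorting encoder achieves this with a sparse loop filter, because sorting contracts the largest difference between group averages. The resulting error exponent is proportional to the headroom times the oversampling ratio, and it is optimal among causal encoders up to a universal factor. For general converters, second order is the only obstacle: an architecture that supports it supports every order.

\appendices

\section{Auxiliary Results}
\label{app:lemmas}

The first lemma is due to G\"unt\"urk \cite{Gunturk}. We include a proof of the form that we use.

\begin{lemma}\label{lem:filter}
The filter \eqref{eq:filter} satisfies $h_1\ge1$ and $\|h\|_1\le\gamma_\sigma$. Moreover, $1-H_{r,\sigma}(z)=(1-z)^rG(z)$, where the coefficients $g$ of the polynomial $G$ satisfy
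\[
\|g\|_1\le\gamma_\sigma\,\sigma^{r-1}(r-1)!/r .
\]
\end{lemma}
\begin{IEEEproof}
Put $m=r-1$, $x=\pi/\sqrt\sigma$, and $Q=\prod_{i=1}^m(1+\frac{1}{\sigma i^2})$. Euler's product gives $1\le Q\le\sinh(x)/x\le\gamma_\sigma$. We have $h_1=Q$. For $1\le j\le m$, the identity $\prod_{0\le i\le m,\,i\ne j}|i^2-j^2|=(m-j)!(m+j)!/2$ yields
\[
|h_{d_j}|=\frac{2Q}{1+\sigma j^2}\,\frac{(m!)^2}{(m-j)!(m+j)!}\le\frac{2Q}{1+\sigma j^2}.
\]
Hence $\|h\|_1\le Q\sum_{j\in\mathbb{Z}}(1+\sigma j^2)^{-1}=Qx\coth x\le\gamma_\sigma$.

The taps are the Lagrange weights for extrapolating from $d_0,\dots,d_m$ to $0$. For $f(t)=z^t$, the remainder formula gives
\[
1-H_{r,\sigma}(z)=(-1)^r\Big(\prod_jd_j\Big)f[0,d_0,\dots,d_m]
\]
in terms of a divided difference. If integer nodes $t_0<\dots<t_r$ omit an integer $y\in(t_0,t_r)$, then
\[
(t_r-t_0)f[t_0,\dots,t_r]=(y-t_0)f[t_0,\dots,t_{r-1},y]+(t_r-y)f[y,t_1,\dots,t_r].
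\]
By induction on $t_r-t_0$, our divided difference is a convex combination of the terms $f[t,\dots,t+r]=z^t(z-1)^r/r!$ with $t\ge0$. Thus $G$ is a polynomial and $\|g\|_1=\prod_jd_j/r!=Q\sigma^mm!/r$.
\end{IEEEproof}

\begin{lemma}\label{lem:accuracy}
Suppose that $-\vect{e}$ is the output of the filter $1-H_{r,\sigma}$ for an input with $\|\vect{v}[n]\|_\infty\le B$. Then $\vect{e}$ has order $r$ with bound $U=B\gamma_\sigma\sigma^{r-1}(r-1)!/r$. If $r=\lceil t\rceil$ with $t=\lambda/(\pi\sigma)$, then
\[
\sqrt{P_\lambda}\le\frac{\pi e^2B\gamma_\sigma}{2\lambda}\,e^{-t}.
\]
\end{lemma}
\begin{IEEEproof}
Take $\vect{u}=-g*\vect{v}$ and apply Lemma~\ref{lem:filter}. With $m=r-1$, inequality \eqref{eq:order-power} gives
\[
\sqrt{P_\lambda}\le\frac{\pi B\gamma_\sigma}{\lambda}\,\frac{m!}{(m+1)t^m}.
\]
Here $t-1\le m<t$. If $m\ge1$, the bound $m!\le e\sqrt m\,(m/e)^m$ shows that the last fraction is at most $\frac e2e^{-m}\le\frac{e^2}{2}e^{-t}$. If $m=0$, it equals $1\le\frac{e^2}{2}e^{-t}$.
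\end{IEEEproof}

The next lemma bounds a polynomial from below on an arc by harmonic measure, a technique used for polynomials with restricted coefficients in \cite{BE}. We use the majorization of subharmonic functions by their boundary values and the monotonicity of harmonic measure in the domain \cite[Ch.~4]{Ransford}. Write $|\vect{x}|=\|\vect{x}\|_1/M$ for $\vect{x}\in\mathbb{C}^M$.

\begin{lemma}\label{lem:arc}
Let $\eta>0$ and $\lambda\ge\max\{1,1/\eta\}$. Let $\vect{a}(z)=\sum_{t\ge0}\vect{a}_tz^t$ be a polynomial with $2/5\le|\vect{a}_0|\le1$ and $|\vect{a}_t|\le3\eta$ for $t\ge1$. Then
\[
\int_{-\pi/\lambda}^{\pi/\lambda}|\vect{a}(e^{\jmath\omega})|^2\,\frac{d\omega}{2\pi}\ge\frac{0.49}{\lambda}\,e^{-95\eta\lambda}.
\]
\end{lemma}
\begin{IEEEproof}
The function $f(\zeta)=\log|\vect{a}(e^{-\zeta})|$ is subharmonic on $\mathbb{C}$. For $\operatorname{Re}\zeta>0$ we have $|\vect{a}(e^{-\zeta})-\vect{a}_0|\le3\eta/\operatorname{Re}\zeta$. With $\rho=15\eta$, this gives
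\begin{equation}\label{eq:fbounds}
f(\rho)\ge-\log5,\qquad f(\zeta)\le\log(1+3\eta/\operatorname{Re}\zeta).
\end{equation}
Put $W=\pi/\lambda$ and $R=\sqrt{\rho^2+W^2}$. Let $\Omega$ be the intersection of the disc $|\zeta-\rho|<R$ with the right half-plane. Its boundary consists of the segment $I=[-\jmath W,\jmath W]$ and a circular arc $\Gamma$. If $\mu$ is the harmonic measure of $\Omega$ at $\rho$, then
\[
f(\rho)\le\int_If\,d\mu+\int_\Gamma f\,d\mu .
\]

On $\Gamma$, the measure $\mu$ is dominated by the uniform probability measure on the circle. For $\zeta=\rho+Re^{\jmath\phi}$, we have $\operatorname{Re}\zeta=R(\cos\phi+\rho/R)\le2R$. Therefore
\[
\int_\Gamma f\,d\mu\le\int_{-\pi}^{\pi}\log\frac{2+3\eta/R}{|\cos\phi+\rho/R|}\,\frac{d\phi}{2\pi}=\log\big(2(2+3\eta/R)\big)\le\log4.4 .
\]
Here the integrand is nonnegative, and we used that the mean of $\log|\cos\phi+y|$ is $-\log2$ for $|y|\le1$. Together with \eqref{eq:fbounds}, this gives $\int_If\,d\mu\ge-\log22$.

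Next, let $\tau=\mu(I)$ and $\vartheta=\arctan(W/\rho)$. The angle that $I$ subtends at $\zeta$ is a bounded harmonic function on $\Omega$. It equals $\pi$ on $I$, $\vartheta$ on $\Gamma$, and $2\vartheta$ at the center $\rho$. Thus $2\vartheta=\tau\pi+(1-\tau)\vartheta$. Since $W/\rho\le\pi/15$,
\[
\tau=\frac{\vartheta}{\pi-\vartheta}\ge\frac{0.98\,W}{\pi\rho}=\frac{0.98}{15\eta\lambda}.
\]
On $I$, comparison with the half-plane shows that $\mu$ has density at most $1/(\pi\rho)$. Jensen's inequality now yields
\[
e^{-95\eta\lambda}\le\exp\Big(\frac2\tau\int_If\,d\mu\Big)\le\frac1\tau\int_Ie^{2f}d\mu\le\frac{1}{0.98\,W}\int_{-W}^W|\vect{a}(e^{\jmath\omega})|^2d\omega ,
\]
where the first step uses $30\log(22)/0.98<95$. Multiplying by $0.98W/(2\pi)$ finishes the proof.
\end{IEEEproof}

The last lemma turns any strategy that can correct a fixed error direction into an encoder of arbitrary order.

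\begin{lemma}\label{lem:drift}
Let $\mathcal{V}\ne\{\vect{0}\}$ be a subspace, $T\ge1$ an integer, and $\rho,R>0$. Suppose that, for every $\vect{w}\in\mathcal{V}$ and after every admissible past, the next $T$ errors can be chosen causally and admissibly in $\mathcal{V}$, with Euclidean norms at most $R$, so that their sum $\vect{t}$ satisfies $\vect{w}^T\vect{t}\ge\rho\|\vect{w}\|_2$ whatever admissible codes arrive. Then every order is achievable, and $P_\lambda\le C\lambda^{-2}e^{-c\lambda}$ is achievable with $C,c>0$ depending only on $T,\rho,R$.
\end{lemma}
\begin{IEEEproof}
Necessarily $\rho\le TR$. Put $\beta=2T^2R^2/\rho\ge2TR$ and $B=\beta+2TR$. Fix $\sigma$ with $(\gamma_\sigma-1)BT\le\rho/2$. For any $r$, run the recursion \eqref{eq:loop} with $H_{r,\sigma}$. In each block of $T$ samples, select the errors by the assumed strategy, applied to the state $\vect{w}$ just before the block.

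We show by induction that $\|\vect{v}[n]\|_2\le B$ at all times, and that $\|\vect{v}[n]\|_2\le\beta$ at the end of each block. Since $h_1\ge1$, the bound on earlier states gives
\[
\vect{v}[n]=\vect{v}[n-1]-\vect{e}[n]+\vect{d}[n],\qquad\|\vect{d}[n]\|_2\le(\gamma_\sigma-1)B\le\frac{\rho}{2T}.
\]
Inside a block, the state therefore has norm at most $\beta+TR+\rho/2\le B$. Furthermore, with $y=\|\vect{w}\|_2\le\beta$,
\[
\|\vect{w}-\vect{t}\|_2^2\le y^2-2\rho y+T^2R^2\le(\beta-\rho/2)^2 .
\]
The second inequality holds at $y=0$ and $y=\beta$, and hence between them by convexity. Adding the $T$ terms $\vect{d}[n]$ leaves a norm of at most $\beta$ at the end of the block. Lemma~\ref{lem:accuracy} completes the proof.
\end{IEEEproof}

\section{Proofs of the Main Results}

\subsection{Proof of Lemma~\ref{lem:step}}
\label{pf:step}

Let $S$ be the selected set, $\vect{v}=\vect{w}-\vect{s}+x\vect{1}$, and $\beta=\max\{\|\vect{w}\|_*,2\}$. Define $F(t)=\beta t(M-t)/M$. Then $\vect{w}(A)\le F(|A|)$ for every index set $A$, including the empty and the full set. Fix $J$ with $0<j=|J|<M$, and put
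\[
n_{11}=|J\cap S|,\quad n_{10}=|J\setminus S|,\quad n_{01}=|S\setminus J|,\quad n_{00}=M-|J\cup S| .
\]
We first claim that
\begin{equation}\label{eq:gain}
\vect{w}(J)\le F(j)-\beta n_{10}n_{01}/M .
\end{equation}
This is immediate if $n_{10}n_{01}=0$. Otherwise, let $\nu=n_{10}/(n_{10}+n_{01})$. No entry in $J\setminus S$ exceeds an entry in $S\setminus J$, so
\[
\vect{w}(J\setminus S)\le\nu\big(\vect{w}(J\cup S)-\vect{w}(J\cap S)\big).
\]
Consequently,
\[
\vect{w}(J)\le(1-\nu)F(j-n_{10})+\nu F(j+n_{01}).
\]
This two-point distribution has mean $j$ and variance $n_{10}n_{01}$. Since $F$ is quadratic with leading coefficient $-\beta/M$, we obtain \eqref{eq:gain}.

Next, $jx-n_{11}=(n_{10}n_{01}-n_{11}n_{00})/M$. Adding this to \eqref{eq:gain} and using $\beta\ge2$ gives
\[
\vect{v}(J)\le F(j)-(n_{10}n_{01}+n_{11}n_{00})/M .
\]
With $\theta_1=n_{11}/j$ and $\theta_0=n_{01}/(M-j)$, this is equivalent to
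\[
\frac{M\,\vect{v}(J)}{j(M-j)}\le\beta-\big((1-\theta_1)\theta_0+\theta_1(1-\theta_0)\big)=\beta-\frac{1-(1-2\theta_1)(1-2\theta_0)}{2}.
\]
The number $1-2x$ is a convex combination of $1-2\theta_1$ and $1-2\theta_0$, which lie in $[-1,1]$. If these two have the same sign, their product is at most the smaller of their moduli, and hence at most $|1-2x|$. Otherwise the product is nonpositive. In both cases, the right-hand side is at most $\beta-(1-|1-2x|)/2=\beta-\min\{x,1-x\}$. Maximizing over $J$ proves the lemma.

\subsection{Proof of Theorem~\ref{th:stability}}
\label{pf:stability}

(a) If all earlier states have norm at most $2-\alpha$, then $\|\vect{w}[n]\|_*\le\|h\|_1(2-\alpha)\le2$. Lemma~\ref{lem:step} gives $\|\vect{v}[n]\|_*\le2-\alpha[n]\le2-\alpha$.

(b) Suppose that all states before time $n$ have norm at most $B=2+b$. For $t\le n$, the assumption $|h_1|\ge1$ gives
\[
\|\vect{w}[t]\|_*\le\|\vect{v}[t-1]\|_*+(\|h\|_1-1)B\le\|\vect{v}[t-1]\|_*+\bar\alpha .
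\]
Let $t_0\le n$ be the last time with $\|\vect{w}[t_0]\|_*\le2$. It exists because $\vect{w}[0]=\vect{0}$. Lemma~\ref{lem:step} gives $\|\vect{v}[t_0]\|_*\le2$, and $\|\vect{v}[t]\|_*\le\|\vect{v}[t-1]\|_*+\bar\alpha-\alpha[t]$ for $t_0<t\le n$. Summing these inequalities yields $\|\vect{v}[n]\|_*\le2+b$.

(c) An element $i$ selected at time zero has $v_i[0]=-(1-\alpha)$. Afterwards, $v_i[n]\le\gamma v_i[n-1]+\alpha$. With $y=\alpha/(\gamma-1)$, we obtain $v_i[n]+y\le\gamma^n(v_i[0]+y)$. The assumption on $\gamma$ makes $v_i[0]+y$ negative, so $v_i[n]\to-\infty$.

\subsection{Proof of Theorem~\ref{th:lower}}
\label{pf:lower}

Put $\eta=\max\{\alpha,1/\lambda\}\le1/4$ and $\theta=\lfloor M/2\rfloor/M\in[2/5,1/2]$. Let $\xi_0,\xi_1,\dots$ be independent Bernoulli variables with mean $\eta$, and set
\[
k[n]=a+\lfloor M/2\rfloor\xi_n .
\]
Every realization lies in $\mathcal{A}_a$, and $\mathbb{E}\{k[n]\}/M\le3\eta/2$. Let $\mathcal{F}_m$ be generated by $\xi_0,\dots,\xi_m$ and the encoder's internal randomness. For $0\le m<N$, define
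\[
\vect{a}_{m,t}=\mathbb{E}\{\vect{e}[m+t]\mid\mathcal{F}_{m-1},\xi_m=1\}-\mathbb{E}\{\vect{e}[m+t]\mid\mathcal{F}_{m-1},\xi_m=0\}
\]
and $\vect{a}_m(z)=\sum_{t=0}^{N-1-m}\vect{a}_{m,t}z^t$.

This polynomial satisfies the hypotheses of Lemma~\ref{lem:arc}. By causality, $\vect{a}_{m,0}$ is the difference between two selection errors whose codes differ by $\theta M$. Its entries lie in $\mathbb{Z}-\theta$, so $|\vect{a}_{m,0}|\ge2/5$. Every selection error has $|\vect{e}|=2x(1-x)\le1/2$ with $x=k/M$, so $|\vect{a}_{m,0}|\le1$. For $t\ge1$, the code $k[m+t]$ is independent of $\mathcal{F}_m$. Hence $\vect{a}_{m,t}$ is the difference between two conditional means of $\vect{s}[m+t]$. Both are nonnegative with average entry at most $3\eta/2$, which gives $|\vect{a}_{m,t}|\le3\eta$.

Errors before time $m$ are $\mathcal{F}_{m-1}$-measurable, and therefore
\[
\mathbb{E}\{\hat{\vect{e}}_N(z)\mid\mathcal{F}_m\}-\mathbb{E}\{\hat{\vect{e}}_N(z)\mid\mathcal{F}_{m-1}\}=(\xi_m-\eta)z^m\vect{a}_m(z).
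\]
Martingale differences are orthogonal, and $\|\vect{x}\|_2^2\ge M|\vect{x}|^2$. On the unit circle we thus have
\[
\mathbb{E}\{\|\hat{\vect{e}}_N(z)\|_2^2\}\ge\eta(1-\eta)M\sum_{m=0}^{N-1}\mathbb{E}\{|\vect{a}_m(z)|^2\}.
\]
Integrate over the signal band and apply Lemma~\ref{lem:arc}. For every $N$, the expected value of the quantity under the limit in \eqref{eq:power} is at least
\[
\eta(1-\eta)\frac{0.49}{\lambda}e^{-95\eta\lambda}\ge\frac{0.36}{\lambda^2}e^{-95(1+\alpha\lambda)}\ge\frac{1}{\lambda^2}e^{-100(1+\alpha\lambda)}.
\]
That quantity is at most one by Parseval's identity. The reverse Fatou lemma therefore gives the same lower bound for the average of $P_\lambda$ over the inputs, and hence for its supremum.

\subsection{Proof of Theorem~\ref{th:general}}
\label{pf:general}

If order one is achievable, the average error under the constant input $k$ tends to zero. Hence $\vect{0}\in\conv\mathcal{E}_k$. Conversely, for each $k$ fix a probability distribution on $\mathcal{E}_k$ with mean zero, and keep one counter for each of its points, initially zero. When $k$ arrives, add the probabilities to its counters, select the point with the largest counter, and subtract one from that counter. The counters of each code sum to zero and stay above $-1$, so they are bounded. The running sum of the errors is a fixed linear combination of the counters, which proves the first statement.

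Clearly (b) implies (a). If (c) holds with $\mathcal{V}=\{\vect{0}\}$, the error can be kept at zero. If (c) holds with another subspace, all the convex hulls contain a ball of some radius $\rho>0$ around $\vect{0}$ in $\mathcal{V}$. Maximizing $\vect{w}^T\vect{e}$ over $\mathcal{E}_k\cap\mathcal{V}$ then meets the hypothesis of Lemma~\ref{lem:drift} with $T=1$. Thus (c) implies (b).

To show that (a) implies (c), fix an encoder of order two. Write $\vect{e}=\Delta\vect{y}$ and $\vect{y}=\Delta\vect{u}$, where $\vect{u}$ is uniformly bounded. Call a subspace \emph{confining} if there is a finite word of codes after which all errors lie in that subspace, whatever codes follow. The whole space is confining. Let $\mathcal{V}$ be confining of minimal dimension, with word $\kappa$. Every set $\mathcal{E}_k\cap\mathcal{V}$ is then nonempty.

Suppose that (c) fails for $\mathcal{V}$. By separation, there are a code $k_0$ and a nonzero $\vect{f}\in\mathcal{V}$ with $\vect{f}^T\vect{e}\ge0$ on $\mathcal{E}_{k_0}\cap\mathcal{V}$. At the end of every extension of $\kappa$ we must have $\vect{f}^T\vect{y}\le0$. Otherwise, repeating $k_0$ would keep $\vect{f}^T\vect{y}$ above a positive constant and make $\vect{u}$ unbounded. Hence $\vect{f}^T\vect{u}$ is nonincreasing along every continuation of $\kappa$.

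Choose $\epsilon>0$ below all nonzero values of $|\vect{f}^T\vect{e}|$ on $\bigcup_k\mathcal{E}_k$. Choose an extension $\kappa'$ at which $\vect{f}^T\vect{u}$ is within $\epsilon$ of its infimum over all extensions of $\kappa$. At the end of every proper extension of $\kappa'$, we then have $-\epsilon\le\vect{f}^T\vect{y}\le0$. After $\kappa'$ and one more code, all errors therefore satisfy $|\vect{f}^T\vect{e}|\le\epsilon$, and so $\vect{f}^T\vect{e}=0$. Thus $\mathcal{V}\cap\vect{f}^\perp$ is confining, which contradicts the minimality of $\mathcal{V}$.

\subsection{Proof of Corollary~\ref{cor:segmented}}
\label{pf:segmented}

All loops below use $H_{r,\sigma}$ with $\sigma=\lceil\pi^2M_0\rceil$, so that $\gamma_\sigma\le2/(2-1/M_0)\le12/11$. At each time, set $k_0=k$. For $j=0,\dots,D-1$, choose $c_j\in\{-1,1\}$ if $k_j$ is even and $c_j\in\{-2,2\}$ if $k_j$ is odd, and put
\[
k_{j+1}=(k_j-3-c_j)/2\in\mathbb{Z}.
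\]
The sign of $c_j$ is the sign of $w$ in a scalar copy of \eqref{eq:loop} with update $v=w-c_j$. If all earlier states satisfy $|v|\le2$, then $|w|\le3$, and the new state again satisfies $|v|\le2$.

We have $k=2^Dk_D+\sum_j2^j(3+c_j)$, and the range of $k$ ensures that $1\le k_D\le M_0-1$. Encode $3+c_j\in\{1,\dots,5\}$ on the group of weight $2^j$, and $k_D$ on the top group, using sorting encoders. Theorem~\ref{th:stability}(a) bounds all their states by two. For an element of group $j$ and an element of the top group, respectively, define the errors
\begin{align*}
s-\frac12&=\Big(s-\frac{3+c_j}{6}\Big)+\frac{c_j}{6},\\
s-\frac{k-3(2^D-1)}{2^DM_0}&=\Big(s-\frac{k_D}{M_0}\Big)-\frac1{M_0}\sum_{j=0}^{D-1}2^{j-D}c_j .
\end{align*}
The left-hand sides specify $\vect{p}$ and $\vect{q}$. Each right-hand side is the output of $1-H_{r,\sigma}$ for an input bounded by $B=7/3$. Since $B\gamma_\sigma<4$ and $\sigma\le11M_0$, Lemma~\ref{lem:accuracy} gives both claims.

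\subsection{Proof of Theorem~\ref{th:rest}}
\label{pf:rest}

We verify the hypothesis of Lemma~\ref{lem:drift} on $\mathcal{V}_0$, with $R=\sqrt M$ and
\[
T=L+(L+1)M(M+1).
\]
Given $\vect{w}$, label the elements so that $w_1\ge\dots\ge w_M$. At each time in the block, select the first $k[n]$ elements that were not used during the previous $L$ samples. The constraint on the codes ensures that enough elements are available.

Fix $J=\{1,\dots,j\}$ with $1\le j<M$, and let $b[n]=\vect{e}[n](J)$. If all elements selected at time $n$ lie in $J$, then $b[n]=k[n](M-j)/M\ge1/M$. Otherwise, every element of $J$ is used at some time in $[n-L,n]$, and
\[
\sum_{l=0}^Lb[n-l]\ge j-\frac{j(M-1)}{M}\ge\frac1M .
\]
Starting from the end of the block, we can therefore remove intervals of length $1$ or $L+1$, each contributing at least $1/M$, until at most $L$ samples remain. At least $M(M+1)$ intervals are removed, and the remaining samples contribute at least $-M$. Hence the sum $\vect{t}$ of the errors in the block satisfies $\vect{t}(J)\ge1$. Summation by parts gives
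\[
\vect{w}^T\vect{t}=\sum_{j=1}^{M-1}(w_j-w_{j+1})\,\vect{t}(\{1,\dots,j\})\ge w_1-w_M\ge\frac{\|\vect{w}\|_2}{\sqrt M}.
\]
Lemma~\ref{lem:drift} thus applies with $\rho=1/\sqrt M$.

\end{document}
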